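\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\rL}{\mathrm L}
\newcommand{\rT}{\mathrm T}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title{Two cavities in an anisotropic solid:\\ wave chaos at arbitrarily high frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exact scattering determinant of two traction-free cylindrical cavities is constructed for anisotropic media, and a periodic orbit formula is proved for all traces of its transfer operator. For generic weak anisotropy and well separated cavities, mode conversion gives exponentially many orbits whose weights do not decay with frequency. When the separation $R$ grows and the frequency scales as $R^q$, with $m-1<q<m$, the leading resonances gather along lines with explicit binomial densities. Two cavities in a crystal thus remain chaotic at short wavelengths.
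\end{abstract}

\section*{Introduction}

Periodic orbit theory recognizes chaos in a wave problem by the exponential proliferation of the orbits that contribute to its traces \cite{Gutz}. For scalar waves this takes three convex scatterers. Two scatterers trap a single ray, and their resonances follow a regular lattice \cite{Ikawa83,Gerard}. Wirzba, S{\o}ndergaard and Cvitanovi\'c \cite{WSC} found numerically that two cavities in an isotropic solid behave differently, because complex orbits with Rayleigh segments proliferate. That effect was observed at low frequency, and it rests on diffraction coefficients that decay exponentially with frequency. They left anisotropic media, which are used in the best experiments, as an open problem.

For isotropic media, formal weights of ray-splitting orbits are given in refs.~\cite{Couch,SCW}. Rigorous work on elastic cavities has concentrated on the Rayleigh resonances next to the real axis \cite{SV,KN}. For chaotic scatterers the density of resonances is expected to grow like a fractional power of the frequency \cite{LSZ}. What has been proved in this direction consists mainly of upper bounds \cite{NSZ,Cunn} and of solvable quantum maps \cite{NZ}.

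Here we show that anisotropy makes the two-cavity system chaotic by a mechanism that survives the short-wavelength limit. In a crystal, the pressure and shear waves that carry energy along a given axis have differently tilted wave fronts. They convert into each other at every bounce, and each sequence of polarizations has its own orbit. We prove two statements about the exact wave problem.
\begin{itemize}
\item At a fixed, large and generic separation, the Fourier transform of the $n$th trace keeps at least $2^{n/6-1}$ distinct peaks as the frequency tends to infinity. An isotropic medium keeps two (Theorem~\ref{th:trace}).
\item In a joint limit of large separation and high frequency, we obtain the asymptotic number of leading resonances and the distribution of their widths (Theorem~\ref{th:count}).
\end{itemize}

\section*{Elastodynamics}

We consider plane strain in a homogeneous medium of unit density. The stiffness tensor has the usual symmetries and is positive on symmetric matrices. The wave equation and the traction on a boundary with normal $n$ are
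\begin{equation}\label{wave}
 (\mathcal Lu)_i\equiv-C_{ijkl}\partial_j\partial_lu_k-\omega^2u_i=0,
 \qquad t(u)_i=n_jC_{ijkl}\partial_lu_k .
\end{equation}
The cavities have radius $a$ and centres $0$ and $\mathbf R=(R,0)$. Units are fixed once and for all. The letters $c,C$ denote positive constants independent of $\omega$ and $R$.

Let $h_\rL(s)\ge h_\rT(s)$ be the eigenvalues of $\Gamma_{ik}(s)=C_{ijkl}s_js_l$, with unit eigenvectors $e_\sigma(s)$. The plane wave $e_\sigma e^{i\omega s\cdot x}$ solves (\ref{wave}) if $s$ lies on the slowness curve $\Sigma_\sigma=\{h_\sigma=1\}$. Its group velocity is $v=\frac12\nabla h_\sigma$, and $s\cdot v=1$. We assume:
\begin{quote}
(A) $h_\rL>h_\rT$ for $s\ne0$, and both slowness curves have positive curvature.
\end{quote}

Fix a normal $n$ and a tangential slowness $\xi$. Call $(n,\xi)$ \emph{propagating} if the line $s=\xi n^\perp+\zeta n$ meets the outer curve $\Sigma_\rT$. Each polarization then has two roots $\zeta$ of $\det(\Gamma-1)=0$. A simple real root is incoming if $v\cdot n<0$ and outgoing if $v\cdot n>0$. A double root is grazing and counts as both. The $\rL$ roots may also be complex conjugate, and then the decaying one counts as outgoing.
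\begin{quote}
(B) For all propagating $(n,\xi)$, the tractions of the two outgoing plane waves are linearly independent.
\end{quote}
This defines the coefficients $r_{\sigma\sigma'}(n,\xi)$ for reflection from $\sigma'$ into $\sigma$ at a free plane boundary.

Let $s^0_\sigma=(p_\sigma,\eta_\sigma)$ be the point of $\Sigma_\sigma$ whose group velocity points along $\mathbf R$. Then $0<p_\rL<p_\rT$. A wall whose normal $n_{\sigma\sigma'}$ points along $s^0_\sigma+s^0_{\sigma'}$ reflects $-s^0_{\sigma'}$ into $s^0_\sigma$. The last two conditions concern these four reflections.
\begin{quote}
(C) None of them has a grazing root.

(D) The vectors $s^0_\rL$ and $s^0_\rT$ are not parallel, and the four coefficients $r_{\sigma\sigma'}$ are nonzero.
\end{quote}
Conditions (A)--(C) are assumed throughout. Condition (D) produces the chaos.

\begin{proposition}
Every isotropic medium with Lam\'e constants $\lambda,\mu>0$ has a neighbourhood in which {\rm(A)--(C)} hold and {\rm(D)} is equivalent to $s^0_\rL\nparallel s^0_\rT$. Outside a proper algebraic subset of this neighbourhood, {\rm(D)} holds for all but finitely many directions of the axis.
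\end{proposition}

\begin{proof}
In the isotropic medium (A) and (C) are clear. The determinant in (B) is a nonzero multiple of $(\mu^{-1}-2\xi^2)^2+4\xi^2\zeta_\rL\zeta_\rT$. For real $\zeta_\rL$, the first term is positive because $\lambda>0$, and the second is nonnegative. For nonreal $\zeta_\rL$, the second term is imaginary and vanishes only at $\xi^2=\mu^{-1}$, where the first does not. So (B) holds. The outgoing waves vary continuously over the compact set of propagating pairs, so (A)--(C) persist in a rotation-invariant neighbourhood.

At $\xi=0$, in any medium, the waves with slownesses $\pm\zeta n$ have equal polarizations and opposite tractions, and there is no conversion. Hence $r_{\rL\rT}/\xi$ and $r_{\rT\rL}/\xi$ are analytic near $\xi=0$. In the isotropic medium they are nonzero multiples of $\mu^{-1}-2\xi^2$, and $|r_{\sigma\sigma}(n,0)|=1$. So in nearby media the four coefficients are nonzero as soon as $s^0_\rL\cdot n_{\rL\rT}^\perp\ne0$, that is, $s^0_\rL\nparallel s^0_\rT$.

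If $s^0_\rL\parallel s^0_\rT$ for infinitely many axes, then by analyticity this holds for all axes. The slowness curves are then homothetic, and $\det\Gamma$ is a constant multiple of $(\operatorname{tr}\Gamma)^2$. This algebraic condition fails for every weakly anisotropic cubic medium. Indeed, in Voigt notation such a medium has $\operatorname{tr}\Gamma=(C_{11}+C_{66})|s|^2$ and
\[
 \det\Gamma=C_{11}C_{66}|s|^4+\bigl[(C_{11}-C_{66})^2-(C_{12}+C_{66})^2\bigr]s_1^2s_2^2 .\qedhere
\]
\end{proof}

\section*{One-cavity scattering, the exact solution}

Angular momentum is not conserved in a crystal, so we work with operators on the boundary of the cavity $B=\{|x|<a\}$. For $\im\omega>0$, writing wave vectors as $ks$ with $s\in\Sigma_\sigma$ gives the Green tensor
\begin{equation}\label{green}
 \mathsf G(z)=\frac1{4\pi^2}\sum_\sigma\int_{\Sigma_\sigma}
 e_\sigma e_\sigma^{\mathsf T}\,\frac{dl}{|v|}
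 \int_0^\infty\frac{e^{iks\cdot z}\,k\,dk}{k^2-\omega^2}.
\end{equation}
It continues to $\re\omega>0$ by keeping the contour below the pole $k=\omega$. A solution $u$ outside $B$ is \emph{outgoing} if $\chi_0u=\mathsf G*\mathcal L(\chi_0u)$ for every cutoff $\chi_0$ that vanishes near $\overline B$ and equals one far away.

For $\psi\in H^{1/2}(\partial B)$, let $\mathsf P\psi$ be the outgoing solution with traction $\psi$. The standard gluing argument \cite[\S4.2]{DZ} continues $\mathsf P$ meromorphically from $\im\omega>0$ to $\re\omega>0$. Its poles are the one-cavity resonances. At each pole there is a nonzero outgoing solution with zero traction.

\section*{Two-cavity scattering, the exact determinant}

The inversion $x\mapsto\mathbf R-x$ exchanges the cavities and preserves (\ref{wave}) in every medium. The field $\mathsf P\psi(x)\pm\mathsf P\psi(\mathbf R-x)$ is therefore free of traction on both cavities exactly when
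\begin{equation}
 (1\pm\mathsf A)\psi=0,\qquad
 \mathsf A\psi=t\bigl[(\mathsf P\psi)(\mathbf R-\cdot)\bigr]\big|_{\partial B}.
\end{equation}
This is the symmetry-reduced, anisotropic form of the transfer matrix of ref.~\cite{WSC}. For $R>2a$, interior regularity shows that $\mathsf A$ is smoothing, hence of trace class. As in ref.~\cite{WSC}, the multi-scattering resonances are the zeros of
\[
 \Det\mathsf M=\Det(1+\mathsf A)\,\Det(1-\mathsf A),
\]
counted with their orders.

\section*{One-cavity scattering, the ray limit}

From now on $\re\omega\to\infty$, with
\begin{equation}\label{range}
 1/\re\omega\le|\im\omega|\le1,\qquad R\le\re\omega,\qquad
 R\,|\im\omega|\le C\log\re\omega .
\end{equation}
A quantity is \emph{tempered} if it is $O(|\omega|^N)$ for some $N$, and \emph{negligible} if it is $O(|\omega|^{-N})$ for all $N$. ``Negligible at a point'' of phase space means that the point is outside the semiclassical wave front set. Negligible operators are measured in trace norm.

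For $c\le|z|\le CR$, eq.~(\ref{green}) reduces to Lighthill's form \cite{Light},
\begin{equation}\label{plane}
 \mathsf G(z)=\frac i{4\pi}\sum_\sigma\int_{\Sigma_\sigma}\chi(s)\,
 e_\sigma e_\sigma^{\mathsf T}e^{i\omega s\cdot z}\frac{dl}{|v|}+\text{negligible}.
\end{equation}
Here $\chi$ is supported on a short arc and equals one near the point where $v$ points along $z$. The formula may be differentiated in $z$.

To check uniformity in the range (\ref{range}), first cut off smoothly to $k/\re\omega\in[\frac12,2]$. The discarded part is the Fourier transform of a smooth symbol and is negligible. Keep the contour within $|\im\omega|+1/R$ of the real axis, so that all exponentials are tempered. Integration by parts along $\Sigma_\sigma$ removes everything except the two arcs where $v$ is nearly parallel or antiparallel to $z$. On these arcs $|s\cdot z|\ge c|z|$. Integration by parts in $k$ then leaves only the residue on the arc with $s\cdot z>0$.

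By (\ref{plane}), a tempered outgoing solution is negligible on every ray whose backward continuation misses $\overline B$. In particular, it is negligible on all rays arriving at $\partial B$. The next lemma shows that grazing rays do not creep around the cavity to any algebraic order. Its proof follows the treatment of grazing rays for systems in refs.~\cite{Taylor76,Kubota}.

\begin{lemma}\label{lem:local}
Let $u$ be a tempered solution outside $B$, modulo negligible terms, near a propagating boundary point $\rho=(an,\xi)$. Suppose that $t(u)$ is negligible at $\rho$ and that $u$ is negligible on the rays arriving at $\rho$. Then $u|_{\partial B}$ is negligible at $\rho$, and $u$ is negligible on the rays leaving $\rho$.
\end{lemma}

\begin{proof}
As in ref.~\cite{SV}, sum $e^{-i\omega_jt}u(\omega_j)$ over a rapidly increasing sequence of frequencies. This turns the claim into one about smoothness of a solution of the time-dependent equation. Write that equation as a first-order $4\times4$ system in $r=|x|-a$. Near $\rho$ it decouples, modulo smoothing operators, into one block for each distinct root $\zeta$ \cite{Taylor75}.

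A simple incoming component is smooth at $\rho$ by hypothesis, and a growing component is smooth by ellipticity. If no root is double, (B) and the boundary condition make the two outgoing components smooth, and we are done.

Suppose that one root is double. Its block at $\rho$ is a Jordan block, since $\ker(\Gamma-1)$ is one-dimensional. Let $V_1,V_2$ be its components, with $V_1$ along the eigenvector. Let $V_3$ be the outgoing component of the other polarization. By (B), the boundary condition can be solved near $\rho$ as
\[
 V_1=Q_1V_2,\qquad V_3=Q_3V_2\qquad(r=0),
\]
with pseudodifferential operators $Q_1,Q_3$ of order zero. Put $W=V_1-Q_1V_2$ for $r\ge0$. This substitution preserves the Jordan form at $\rho$. So the coefficient of $V_2$ in the equation for $D_rW$ is elliptic, and we can eliminate $V_2$. Modulo terms smooth at $\rho$, we obtain
\[
 (D_r^2+Q'D_r+Q'')W=0,\qquad W|_{r=0}=0 .
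\]
The operators $Q',Q''$ are tangential and have real principal symbols. The principal symbol of the equation is the characteristic polynomial of the block. Its bicharacteristics are therefore the straight rays of the grazing polarization, and the one through $\rho$ has $\ddot r>0$.

For such a scalar Dirichlet problem, smoothness along the incoming half of that ray implies smoothness up to the boundary at $\rho$. This is the diffractive propagation theorem \cite{Melrose,Taylor76,MS}. It applies to $W$. Smoothness of $V_2$, $V_1$ and $V_3$ follows in turn.
\end{proof}

\begin{lemma}\label{lem:temp}
For large $\re\omega$ in the range {\rm(\ref{range})}, $\mathsf P$ has no poles and is tempered as a map into $H^2_{\rm loc}$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of outgoing solutions $u$ with unit norm in $H^2(a<|x|<3a)$ and negligible traction. Followed backwards, every ray either misses $\overline B$ or reaches a propagating boundary point. By Lemma~\ref{lem:local}, $u$ is negligible on compact subsets of $|x|>a$. Green's identity then shows that $\im(\omega^2)\int_{a<|x|<4a}|u|^2$ is negligible. Since $|\im\omega^2|\ge2$, elliptic regularity contradicts the normalization.
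\end{proof}

Parametrize $\Sigma_\sigma$ near $s^0_\sigma$ by $s_\sigma(y)=(p_\sigma(y),\eta_\sigma+y)$, with $y$ in a small fixed interval $J$ around $0$. Then $p_\sigma(0)=p_\sigma$, $p_\sigma'(0)=0$ and $p_\sigma''<0$. Put $U_{\sigma,y}(x)=e_\sigma e^{-i\omega s_\sigma(y)\cdot x}$. Define the far field of $u=\mathsf P\psi$ by
\begin{equation}\label{far}
 (\mathsf O\psi)_\sigma(y)=\frac i{4\pi v_1}\int_{\partial B}
 \bigl[u\cdot t(U_{\sigma,y})-U_{\sigma,y}\cdot t(u)\bigr]\,dl ,
\end{equation}
where $v=(v_1,v_2)$ is taken at $s_\sigma(y)$. The one-cavity scattering amplitude $f_{\sigma\sigma'}(y,y')$ is the value of (\ref{far}) for $\psi=t(U_{\sigma',y'})$. It obeys an elastic version of Majda's formula \cite{Majda}.

\begin{lemma}\label{lem:amp}
Let $d=d_{\sigma\sigma'}(y,y')=a\,|s_\sigma(y)+s_{\sigma'}(y')|$, and let $n$ be the direction of $s_\sigma(y)+s_{\sigma'}(y')$. Then
\begin{equation}\label{amp}
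 f_{\sigma\sigma'}=\Bigl(\frac{i\omega}{2\pi}\Bigr)^{1/2}e^{-i\omega d}
 \bigl[b_{\sigma\sigma'}(y,y')+O(|\omega|^{-1})\bigr],\qquad
 b_{\sigma\sigma'}=-\frac{a\,(v\cdot n)}{v_1\sqrt d}\,r_{\sigma\sigma'},
\end{equation}
with the error bounded in every $C^k(J^2)$.
\end{lemma}

\begin{proof}
Write $s,s'$ for the two slownesses. The integral (\ref{far}) tests $u$ only at tangential slowness $s\cdot n^\perp$, while $\psi$ has tangential slowness $-s'\cdot n^\perp$. By Lemmas~\ref{lem:local} and \ref{lem:temp}, only neighbourhoods of the two points $x=\pm an$ contribute.

At the shadow point $-an$ the wave $U_{\sigma',y'}$ is itself outgoing. Lemma~\ref{lem:local}, applied to $u-U_{\sigma',y'}$, allows us to replace $u$ by this wave. The integrand is then the flux of a divergence-free plane wave current. It is thus a constant multiple of the exact differential of $e^{-i\omega(s+s')\cdot x}$. One integration by parts moves the integral off the stationary point, so it is negligible.

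At the lit point $an$, conditions (B) and (C) give the reflected WKB wave to all orders, with a complex phase for an evanescent component. By Lemma~\ref{lem:local} we may replace $u$ by minus this wave. The boundary phase is $-\omega d\cos\vartheta$, with $\vartheta$ measured from $n$. At $\vartheta=0$, current conservation shows that the reflected component with slowness different from $s$ gives no leading contribution. The component with slowness $s$ gives the amplitude $2i\omega\,r_{\sigma\sigma'}\,v\cdot n$. Stationary phase in $\vartheta$ yields (\ref{amp}).

The argument applies along any convergent sequence of $(y,y')$, so the negligible errors are uniform. Their derivatives are tempered, hence negligible by interpolation.
\end{proof}

\section*{Two-cavity scattering, periodic orbits}

Let $R\ge R_0$, with $R_0$ large, and fix $\chi\in C_c^\infty(J)$ equal to one near $0$. Insert (\ref{plane}) into the Betti representation of $\mathsf P\psi$ and use $dl/|v|=dy/v_1$. This gives
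\[
 \mathsf A=\mathsf I\mathsf O+\text{negligible},\qquad
 \mathsf I\phi=\sum_\sigma\int\chi(y)\,e^{i\omega Rp_\sigma(y)}\phi_\sigma(y)\,t(U_{\sigma,y})\,dy .
\]
The reversed product $\mathsf K=\mathsf O\mathsf I$ acts on $H^2(J)^2$ and has the kernel
\begin{equation}\label{K}
 \mathsf K_{\sigma\sigma'}(y,y')=f_{\sigma\sigma'}(y,y')\,\chi(y')\,e^{i\omega Rp_{\sigma'}(y')} .
\end{equation}

To a word $w=w_0\dots w_{n-1}$ in the letters $\rL,\rT$, read cyclically, we attach the phase
\begin{equation}\label{Phi}
 \Phi_w=\sum_{j\bmod n}\bigl[Rp_{w_j}(y_j)-d_{w_jw_{j+1}}(y_j,y_{j+1})\bigr].
\end{equation}
Large $R$ is an anti-integrable limit \cite{Aubry} of this function. The matrix $-\Phi_w''$ is diagonally dominant, and $y_j\,\partial\Phi_w/\partial y_j<0$ for $|y_j|>C/R$. Hence $\Phi_w$ has exactly one critical point in $J^n$. It is a nondegenerate maximum with $|y_j|\le C/R$, uniformly in $n$. Denote the maximal value by $T_w$.

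The critical point is a periodic ray modulo the inversion. Indeed, the choice of normals in Lemma~\ref{lem:amp} is Snell's law. The equation $\partial\Phi_w/\partial y_j=0$ says that the $j$th chord is normal to $\Sigma_{w_j}$, hence parallel to the group velocity. Since $s\cdot v=1$, the period is $T_w$.

For an open word $w=w_0\dots w_\ell$ we use the phase
\begin{equation}\label{phi}
 \varphi_w(y_0)=\max_{y_1,\dots,y_\ell}\sum_{j=1}^\ell
 \bigl[R\bigl(p_{w_j}(y_j)-p_{w_j}\bigr)-d_{w_{j-1}w_j}(y_{j-1},y_j)\bigr],
\end{equation}
with $\varphi_w=0$ for a single letter. Both theorems rest on the fact that distant letters interact.

\begin{lemma}\label{lem:mix}
Assume {\rm(D)}, and let $R_0$ be large enough.

{\rm(i)} Let $2\le\ell\le n/3$, and fix all letters of a cyclic word except $w_0$ and $X=w_2\dots w_\ell$. Write its period as $T(w_0,X)$. Then $X\mapsto T(\rT,X)-T(\rL,X)$ is injective.

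{\rm(ii)} For a word $u$ of length $m-1\ge1$, the number
\[
 \Delta_u=(\varphi_{\rL u\rL}-\varphi_{\rL u\rT}-\varphi_{\rT u\rL}+\varphi_{\rT u\rT})(0)
\]
satisfies $(c/R)^{m-1}\le|\Delta_u|\le(C/R)^{m-1}$.
\end{lemma}

\begin{proof}
(i) Let $X$ and $X'$ first differ at the site $k\ge2$. No term of (\ref{Phi}) involves both $w_0$ and $X$. The four phases are therefore the values of $\Phi+\alpha F+\beta G$ at the corners of the square $0\le\alpha,\beta\le1$, where $F$ changes $w_0$ and $G$ changes $X$ to $X'$. Inside the square the phase still has the form (\ref{Phi}), with convex combinations of the functions $p$ and $d$. Let $H$ be minus its Hessian at the maximum. The maximal value $T$ satisfies
\begin{equation}\label{resp}
 \partial_\alpha\partial_\beta T=\nabla F\cdot H^{-1}\nabla G .
\end{equation}

The vector $\nabla F$ is supported on the sites $-1,0,1$, and $\nabla G$ on $k-1,\dots,\ell+1$. All their entries are bounded, since $p_\sigma'(0)=0$ and $|y_j|\le C/R$. Moreover $\partial_yd_{\sigma\sigma'}(0,0)=a\,(n_{\sigma\sigma'})_2$. By (D), the unit vector $n_{\rL\rT}$ lies strictly between $n_{\rL\rL}$ and $n_{\rT\rT}$, and all three have positive first components. Consequently $(\nabla F)_1$ and $(\nabla G)_{k-1}$ equal nonzero constants up to $O(1/R)$.

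The diagonal entries of $H$ lie in $[cR,CR]$. Its nearest-neighbour entries lie in $[c,C]$, because $\partial_y\partial_{y'}d(0,0)=a^2n_1^2/d>0$. Extend $H$ periodically to a tridiagonal matrix on $\mathbb Z$, with inverse $g$. Then $g_{jj}$ is of order $1/R$, and for $j\ge i$
\[
 g_{i,j+1}=-\varrho_j\,g_{ij},\qquad
 \varrho_j=\frac{H_{j,j+1}}{H_{j+1,j+1}-H_{j+1,j+2}\,\varrho_{j+1}}\in[c/R,C/R].
\]
The analogous relation holds when $i$ decreases. Also $(H^{-1})_{ij}=\sum_{l\in\mathbb Z}g_{i,j+ln}$.

Insert this sum into (\ref{resp}). The term $(i,j,l)=(1,k-1,0)$ has modulus at least $(c/R)^{\ell-1}$. The other terms with $l\ge0$ sum to $O(1/R)$ times this term. The terms with $l<0$ sum to at most $(C/R)^{n-\ell-1}\le(C/R)^{2\ell-1}$, which is again smaller by a factor $O(1/R)$. So (\ref{resp}) has a fixed sign. Its integral over the square is nonzero, which proves (i).

(ii) Apply the same argument to the open chain with $y_0=0$ and $k=m$. Only $l=0$ occurs, and $|\Delta_u|$ is comparable to $|g_{1,m-1}|$.
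\end{proof}

Reference \cite{WSC} detects orbits as peaks in windowed Fourier transforms of the traces. We send the window to infinite frequency, along a line that avoids the one-cavity poles:
\[
 \mathcal F_n(t)=\lim_{\Omega\to\infty}\frac1\Omega
 \int_{\Omega+i}^{2\Omega+i}e^{-i\omega t}\,\Tr\mathsf A(\omega)^n\,d\omega .
\]

\begin{theorem}\label{th:trace}
There is an $R_0$ such that, for fixed $R\ge R_0$ and $n\ge1$, and for $\omega$ in the range {\rm(\ref{range})},
\begin{equation}\label{trace}
 \Tr\mathsf A^n=\sum_{w\in\{\rL,\rT\}^n}\mathcal A_w\,e^{i\omega T_w}+O(|\omega|^{-1}),
 \qquad
 \mathcal A_w=\frac{\prod_jb_{w_jw_{j+1}}(y_j,y_{j+1})}{\sqrt{\det(-\Phi_w'')}} .
\end{equation}
The weights are evaluated on the orbit and do not depend on $\omega$.

Suppose that {\rm(D)} holds and that $R$ avoids a countable set. Then, for every $n$, $\mathcal F_n(t)$ is nonzero exactly at the periods $T_w$, and there are at least $2^{n/6-1}$ distinct periods.
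\end{theorem}

\begin{proof}
We have $\Tr\mathsf A^n=\Tr\mathsf K^n$ up to a negligible term. By (\ref{amp}) and (\ref{K}), the latter trace is a sum of $2^n$ oscillatory integrals with phases $\Phi_w$. Stationary phase gives (\ref{trace}). Hence $\mathcal F_n(t)=\sum_{T_w=t}\mathcal A_w$.

For $n\ge6$ take $\ell=\lfloor n/3\rfloor$ in Lemma~\ref{lem:mix}(i). The periods have at least $2^{\ell-1}$ distinct differences. Their number is therefore at least $2^{(\ell-1)/2}\ge2^{n/6-1}$. For $n<6$ the bound is trivial.

It remains to exclude cancellations. By the implicit function theorem, $T_w/R$ and $R^{n/2}\mathcal A_w$ are analytic in $1/R\in[0,1/R_0]$. Furthermore
\[
 T_w=R\sum_jp_{w_j}-\sum_jd_{w_jw_{j+1}}(0,0)+O(1/R),\qquad
 R^{n/2}\mathcal A_w\to\prod_j\frac{b_{w_jw_{j+1}}(0,0)}{|p''_{w_j}(0)|^{1/2}} .
\]
Group together the words of length $n$ whose periods coincide as functions of $R$. Words in one group contain equally many letters $\rT$, since $p_\rL<p_\rT$. They also contain equally many changes of letter, since $2d_{\rL\rT}<d_{\rL\rL}+d_{\rT\rT}$ at $(0,0)$ by (D) and the triangle inequality. They therefore share the same nonzero limit of $R^{n/2}\mathcal A_w$.

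So the total weight of a group vanishes for only finitely many $R$. Two different groups have equal periods for only finitely many $R$. Remove these values for all $n$.
\end{proof}

In an isotropic medium all critical points are $y=0$, where $b_{\rL\rT}=b_{\rT\rL}=0$. Formula (\ref{trace}) then leaves only the two peaks of $\rL^n$ and $\rT^n$.

\section*{Two-cavity scattering, the resonance bands}

We now let the separation grow with the frequency. Fix an integer $m\ge2$ and put
\[
 \bar p_k=\frac{kp_\rT+(m-k)p_\rL}m,\qquad \gamma_k=\frac1{2\bar p_k},\qquad k=0,\dots,m .
\]

\begin{theorem}\label{th:count}
Assume {\rm(D)}. Let $m-1<q<m$ and $\Omega=R^q$. Choose numbers
\[
 0<\gamma_-<\gamma_+<\bigl(\tfrac12+m-q\bigr)/p_\rT
\]
different from all $\gamma_k$. As $R\to\infty$, the number of zeros of either determinant $\Det(1\pm\mathsf A)$ in
\[
 \Omega<\re\omega<2\Omega,\qquad \gamma_-<-\frac{R\im\omega}{\log R}<\gamma_+
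\]
is
\begin{equation}\label{count}
 \frac{R\,\Omega}{2\pi}\Bigl[\;\sum_{k:\ \gamma_-<\gamma_k<\gamma_+}\binom mk\bar p_k+o(1)\Bigr].
\end{equation}
\end{theorem}

\begin{proof}
We work in a slightly larger region of the same form, with lower parameter below $\gamma_m$. It lies in the range (\ref{range}). We reduce the determinant to one of size $2^m$ and then count zeros.

If $\mathsf S,\mathsf S'$ are tempered and $\mathsf N$ is negligible, then
\[
 \Det(1+\mathsf S\mathsf S'+\mathsf N)=\Det(1+\mathsf N)\,
 \Det\bigl(1+\mathsf S'(1+\mathsf N)^{-1}\mathsf S\bigr).
\]
So we may reverse a product without changing the zeros, provided we carry along a negligible holomorphic remainder. We do this without further comment, first to replace $\mathsf A$ by $\mathsf K$.

\emph{Step 1: localization.} Take $\chi_1\in C_c^\infty(-2Y_0,2Y_0)$ equal to one on $[-Y_0,Y_0]$, with $Y_0$ large and fixed. Put $\mathsf K_1=\mathsf K\chi_1(Ry)$ and $\mathsf K_2=\mathsf K-\mathsf K_1$. In the kernel of $\mathsf K_2\mathsf K$ the intermediate variable satisfies $|y|\ge Y_0/R$, and the derivative of the phase is at least $c|\omega|R|y|$. Each integration by parts gains $CR/|\omega|=O(R^{1-q})$. Thus $\mathsf K_2\mathsf K$ and $\mathsf K_2^2$ are negligible. Multiplying by $(1\pm\mathsf K_2)^{-1}$ replaces $\mathsf K$ by $\mathsf K_1$. A reversal then restricts all functions to $|y|<2Y_0/R$.

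\emph{Step 2: recording the last $m$ letters.} On vectors indexed by words $w$ of length $j$, define $\mathsf K^{(j)}$ as follows. Apply $(\mathsf K_1)_{\sigma w_0}$, give the result the index $\sigma w$, and then sum over the last letter. Performing the sum first gives $\mathsf K^{(j+1)}$. Since $\mathsf K^{(1)}=\mathsf K_1$, we reach $\mathsf K^{(m)}$ after $m-1$ reversals. Its nonzero blocks lead from $w=u\tau$ to $w'=\sigma u$, where $u$ has $m-1$ letters.

\emph{Step 3: removing the oscillations.} The phases (\ref{phi}) satisfy
\[
 \varphi_{\sigma w}(y)=\max_{y'}\bigl[R(p_{w_0}(y')-p_{w_0})-d_{\sigma w_0}(y,y')+\varphi_w(y')\bigr].
\]
At the maximizer $y'(y)$ we have $\varphi_{\sigma w}'=-\partial_yd_{\sigma w_0}(y,y'(y))$. A change of size $\epsilon$ in $\varphi_w'$ moves the maximizer by $O(\epsilon/R)$. By induction, the $\varphi_w$ are bounded in $C^\infty(J)$, and
\[
 (\varphi_{\sigma u\tau}-\varphi_{\sigma u})'=O(R^{1-m})\quad\text{in }C^\infty(J).
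\]
Put $Y=Ry$ and $\theta=R^{q-m}$, so that $1/R\le\theta\to0$. In $C^2(-2Y_0,2Y_0)$ we get
\begin{equation}\label{trunc}
 e^{i\omega(\varphi_{\sigma u\tau}-\varphi_{\sigma u})(Y/R)}
 =e^{i\omega c_{\sigma u\tau}}\bigl(1+O(\theta)\bigr),\qquad
 c_{\sigma u\tau}=(\varphi_{\sigma u\tau}-\varphi_{\sigma u})(0).
\end{equation}

Write the component with index $w$ as $e^{i\omega\varphi_w(y)}\phi(Y)$, with $\phi\in H^2(-2Y_0,2Y_0)$. The block from $w$ to $w'$ becomes $R^{-1/2}e^{i\omega Rp_{w_0}}\mathsf U_{w'w}$. Here $\mathsf U_{w'w}$ is the multiplier (\ref{trunc}) times the operator
\[
 \mathsf Q\phi(Y)=\Bigl(\frac{i\kappa}{2\pi}\Bigr)^{1/2}\int e^{i\kappa\Psi(Y,Y')}
 \,\tilde b(Y/R,Y'/R)\,\chi_1(Y')\,\phi(Y')\,dY' ,
\]
where $\kappa=\omega/R$ and $\tilde b$ is the bracket in (\ref{amp}). The phase $\Psi$ is $R$ times the difference between the expression maximized above and its maximum. Taylor expansion gives, in $C^\infty$,
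\[
 \Psi=-\tfrac12|p_{w_0}''(0)|\,(Y'-Y_*)^2+O(1/R),\qquad
 \partial_Y\partial_{Y'}\Psi=-R^{-1}\partial_y\partial_{y'}d .
\]
The number $Y_*$ does not depend on $Y$, and $|Y_*|<Y_0/2$ if $Y_0$ is large.

Substitute $Y'=X(Y,t)$ so that $\Psi=-t^2/2$. Every derivative of $X$, or of the new amplitude, that involves $Y$ is $O(1/R)$. Since $\re\kappa\to\infty$ and $\im\kappa\to0$, Plancherel's theorem gives, for $F$ with fixed compact support,
\begin{equation}\label{fresnel}
 \Bigl(\frac{i\kappa}{2\pi}\Bigr)^{1/2}\int e^{-i\kappa t^2/2}F(t)\,dt=F(0)+o(1)\,\|F\|_{H^1}.
\end{equation}

Differentiate $\mathsf Q\phi$ once and twice in $Y$. By (\ref{fresnel}), the terms containing $\phi$ or $\phi'$ are $O(R^{-1})\|\phi\|_{H^2}$. The term containing $\phi''$ carries the factor $(\partial_YX)^2=O(R^{-2})$. Back in the variable $Y'$, it is a nondegenerate oscillatory integral operator with large parameter $|\kappa|/R$. H\"ormander's $L^2$ estimate \cite{Horm73}, which is trivial if $|\kappa|\le R$, bounds its norm by
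\[
 CR^{-2}|\kappa|^{1/2}(|\kappa|/R)^{-1/2}=CR^{-3/2}.
\]
Altogether, $\mathsf U_{w'w}$ is uniformly bounded on $H^2$, and
\begin{equation}\label{U}
 \|(\mathsf U_{w'w}\phi)'\|_{H^1}\le C\theta\|\phi\|_{H^2},\qquad
 (\mathsf U_{w'w}1)(0)=\mathsf B_{w'w}+o(1).
\end{equation}
The $2^m\times2^m$ matrix $\mathsf B$ has the nonzero entries
\[
 \mathsf B_{\sigma u,u\tau}=b_{\sigma u_0}(0,0)\,|p_{u_0}''(0)|^{-1/2}\,e^{i\omega c_{\sigma u\tau}} .
\]

\emph{Step 4: a finite determinant.} Conjugate by the diagonal matrix with entries $\exp\bigl[i\omega R\sum_{j=1}^{m-1}(j/m-1)p_{w_j}\bigr]$. This replaces $p_{w_0}$ by the average $\bar p_w=m^{-1}\sum_jp_{w_j}$. After one more reversal the operator is $\mathsf D\mathsf U$, where $\mathsf D$ is diagonal with entries
\[
 D_w=R^{-1/2}e^{i\omega R\bar p_w}.
\]
The upper bound on $\gamma_+$ gives $\theta\|\mathsf D\|\to0$.

Split each copy of $H^2$ into the constants and the functions vanishing at $0$. By (\ref{U}), the rows of $\mathsf D\mathsf U$ that belong to the second summand are $O(\theta\|\mathsf D\|)=o(1)$. Taking the Schur complement, we find that the zeros to be counted are those of the holomorphic function
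\begin{equation}\label{Z}
 Z(\omega)=\det\bigl[1\pm\mathsf D(\mathsf B+o(1))\bigr]
 =\sum_{S}\bigl[\det\mathsf B_S+o(1)\bigr]\prod_{w\in S}(\pm D_w).
\end{equation}
The sum runs over all sets $S$ of words, and $\mathsf B_S$ is the principal submatrix.

\emph{Step 5: counting.} For $\nu\in[\Omega,2\Omega]$ write $\omega=\nu+z\log R/R$, with $|\re z|<2$. Then $|D_w|=R^{\bar p_w|\im z|-1/2}$. Off the lines $\im z=-\gamma_k$, the product in (\ref{Z}) for $S=\{w:|D_w|>1\}$ exceeds all others by a power of $R$.

This set consists of the words with at least a given number of letters $\rT$. Hence $\sigma u\in S$ if and only if $u\sigma\in S$. Up to sign, $\det\mathsf B_S$ is therefore a product over $u$ of determinants of size $0$, $1$ or $2$. By (D), those of size one are bounded away from zero. Those of size two have modulus comparable to $|1-e^{i\omega\Delta_u}|$.

Fix $\delta>0$, and call $\nu$ \emph{good} if $|1-e^{i\nu\Delta_u}|\ge\delta$ for all $u$. The subharmonic functions $V_R(z)=\log|Z|/\log R$ are uniformly bounded above. Along any sequence of good $\nu$ they converge, off the lines, to
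\[
 V(z)=\sum_w\max\bigl(0,\ \bar p_w|\im z|-\tfrac12\bigr).
\]
By compactness of subharmonic functions \cite[Thm.~4.1.9]{Horm}, they converge in $L^1_{\rm loc}$, and their Laplacians converge as measures. The Laplacian of $V_R$ gives each zero the mass $2\pi/\log R$. The Laplacian of $V$ has linear density $\binom mk\bar p_k$ on the $k$th line. So the box $0<\re z\le1$, $\gamma_-<-\im z<\gamma_+$ contains
\[
 \frac{\log R}{2\pi}\Bigl[\;\sum_{\gamma_-<\gamma_k<\gamma_+}\binom mk\bar p_k+o(1)\Bigr]
\]
zeros, uniformly in good $\nu$. For arbitrary $\nu$ we still have $V_R\to0$ where $|\im z|<\gamma_m$. The same compactness then bounds the number of zeros in the box by $C\log R$.

Tile the frequency window with $R\Omega/\log R+O(1)$ such boxes. By Lemma~\ref{lem:mix}(ii), $\Omega|\Delta_u|\to\infty$ and $\Delta_u\log R/R\to0$. The fraction of boxes that are not good is therefore $O(\delta)+o(1)$. Letting $R\to\infty$ and then $\delta\to0$ proves (\ref{count}).
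\end{proof}

\section*{Discussion}

A cycle expansion relies on the near cancellation of long orbits against products of shorter ones. The mismatch of their periods is measured by the numbers $\Delta_u$, which are of order $R^{-|u|}$. Each time the frequency passes a power of $R$, another generation of these cancellations fails, and the effective matrix $\mathsf B$ doubles in size.

For $m=2$, eq.~(\ref{count}) has three lines. They belong to the shear orbit, the converted orbit $\rL\rT$ and the pressure orbit. For general $m$, take $q=m-\frac12$. Theorem~\ref{th:count} then reaches all lines with $k\ge m/2$, whatever the ratio of the wave speeds, and it reaches all $m+1$ lines if $p_\rT<2p_\rL$. The bracket in (\ref{count}) can thus be made at least $2^{m-2}(p_\rL+p_\rT)$ inside the strip $-\im\omega<\log R/(p_\rT R)$, which does not depend on $m$. For scalar waves, the lattice of refs.~\cite{Ikawa83,Gerard} has a single string in the corresponding strip.

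Since $2^q=\Omega^{\log2/\log R}$, this is the growth that the fractal Weyl law \cite{LSZ} predicts for a binary Cantor set with contraction ratio $1/R$. Binomial multiplicities are known from the Walsh model of the open baker's map \cite{NZ}. Here they come from the wave equation itself, through the two travel times. Phases indexed by words go back to Ikawa \cite{Ikawa88}. Finite limiting determinants appear, at bounded rescaled frequency, in Weich's study of Schottky surfaces \cite{Weich}.

\section*{Summary and outlook}

We have extended the exact two-cavity determinant to anisotropic media and proved its periodic orbit formula. Under condition (D), which is generic near isotropy, exponentially many distinct periods contribute with frequency-independent weights. The chaotic behaviour of two elastic cavities is therefore not confined to low frequencies, and in a crystal it does not depend on surface waves. In the dilute limit we have also found the density and the widths of the leading resonances.

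The results have limits. We have not computed $R_0$, so the separation $R=6a$ of ref.~\cite{WSC} need not be covered. Theorem~\ref{th:count} concerns a joint limit and is not a fractal Weyl law at fixed $R$. The layer $|\im\omega|<1/\re\omega$, where the Rayleigh resonances lie, has been left out. Non-convex slowness curves and three-dimensional crystals would require a new treatment of grazing rays.

\end{document}
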